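\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{{\sf G}}
\newcommand{\Star}{{\sf N}}
\newcommand{\Att}{{\sf S}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Exact thresholds and optimal attacks\\ in preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the percolation threshold of a preferential attachment network whose oldest $\eps n$ vertices have been deleted. There are four main results. (1) For affine attachment rules the threshold solves an elementary equation. At power law exponent three the solution is explicit and disproves a conjecture of Eckhoff and M\"orters. (2) For general rules, which need not be concave or monotone, the threshold is characterised by a quadratic form. For $\eps=0$ this gives a closed formula, previously available in the affine case. (3) We find sharp asymptotics as $\eps\downarrow0$ for power law exponents below, at and above three. (4) We find the asymptotic threshold under the best attack on $\eps n$ vertices by an adversary who sees the whole network. Deleting the oldest vertices is asymptotically optimal for exponents at least three, and misses the optimum by an explicit constant factor otherwise. The key step is to rewrite the mean operator of the approximating branching process as a self-adjoint operator.
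\end{abstract}

\noindent{\bf Key words:} Preferential attachment, percolation, targeted attack, robustness, multitype branching process, Volterra operator.

\smallskip
\noindent{\bf Mathematics Subject Classification:} Primary 05C80; Secondary 60J85, 60K35, 90B15.

\section{Introduction}

\subsection{Motivation}

Scale-free networks tolerate random failures well and the loss of their hubs badly. This was seen in experiments by Albert, Jeong and Barab\'asi~\cite{AJB}, and first proved for a preferential attachment model by Bollob\'as and Riordan~\cite{BR}. Eckhoff and M\"orters~\cite{EM} measured the effect of a small attack through the critical retention probability $\pc(\eps)$ of the network that remains when the oldest $\eps n$ vertices are deleted. For the attachment rule $f(k)=\gamma k+\beta$ they proved
\[
\pc(\eps)\sim\frac{2\gamma-1}{\sqrt{\beta(\beta+\gamma)}}\,\eps^{\gamma-1/2}\quad\text{if }\gamma>\tfrac12,
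\qquad \pc(\eps)\asymp\frac1{\log(1/\eps)}\quad\text{if }\gamma=\tfrac12,
\]
with an error estimate in the first case. For $\gamma=\frac12$ they conjectured\footnote{Statements from \cite{EM} are quoted from the arXiv version of June 2013.} that
\begin{equation}\label{conj}
\pc(\eps)\sim\frac1{\sqrt{\beta(\beta+\gamma)}\,\log(1/\eps)}.
\end{equation}
They also asked how $\pc(\eps)-\pc(0)$ behaves for $\gamma<\frac12$. For non-linear rules they obtained bounds by comparison with affine ones, and these bounds are one-sided for concave rules with $\gamma=\frac12$.

Even the undamaged threshold has not been explicit for non-linear rules. Dereich and M\"orters~\cite{DM13} express it, for concave rules, as a minimum over spectral radii of a family of operators. They evaluate it in the affine case and give upper and lower bounds otherwise. Later work includes the size of the near-critical giant component~\cite{EMO} and the threshold of undamaged affine models with fixed outdegree~\cite{HHR}. Critical windows for related models with independent edges were found by Jorritsma, Maillard and M\"orters~\cite{JMM} and by M\"orters and Sch\"atze~\cite{MS}.

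In this paper we identify the threshold for every $\eps$ and every rule, and deduce its asymptotics. We then ask how much more damage could be done by choosing the $\eps n$ vertices freely.

\subsection{Mathematical framework}\label{sec:frame}

An \emph{attachment rule} is any function $f\colon\N_0\to(0,\infty)$ such that
\begin{equation}\label{standing}
f(k)\le\bar\gamma k+\bar\beta\qquad\text{for some }\bar\gamma\in(0,1),\ \bar\beta>0\text{ and all }k.
\end{equation}
We say that $f$ has \emph{slope} $\gamma$ if $f(k)/k\to\gamma$. A positive slope corresponds to the power law exponent $1+1/\gamma$.

The network of~\cite{DM09} starts with the single vertex $1$. Let $\Z[v,n]$ be the indegree of $v$ in $\G_n$. Then $\G_{n+1}$ arises by sending an edge from the new vertex $n+1$ to each $v\le n$, independently, with probability $\frac1nf(\Z[v,n])\wedge1$. Orientations are ignored in questions of connectivity. For $\eps\in[0,1)$ let $\G^\eps_n$ be the subgraph induced by the vertices $v>\eps n$. For a graph $\G$, let $\G(p)$ be obtained by retaining each vertex independently with probability $p\in(0,1]$. A sequence of graphs has a \emph{giant component} if the size of the largest component, divided by $n$, converges in probability to a positive constant. The network is \emph{robust} if $(\G_n(p))$ has a giant component for every $p$. We write `whp' for `with probability tending to one as $n\to\infty$'. The \emph{age} of $v$ is $\log(n/v)$, so the ages in $\G_n^\eps$ are below
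\[
L:=\log(1/\eps)\in(0,\infty].
\]

Let $Z$ be the pure birth process that starts at $0$ and leaves $k$ at rate $f(k)$, and let $\Pi$ be its set of jump times. The $j$th factorial moment density of $\Pi$ is the symmetric function given by
\[
m_j(t_1,\dots,t_j)=E\prod_{i=1}^jf(\tilde Z_{t_i-}),\qquad t_1<\dots<t_j,
\]
where $\tilde Z$ evolves like $Z$ but makes an additional \emph{forced} jump at each $t_i$. In particular $m(t):=m_1(t)=Ef(Z_t)$. These functions are positive and continuous. Comparison with the affine rule in \eqref{standing} gives $m_j\le C_je^{\bar\gamma(t_1+\dots+t_j)}$. Put
\[
\kappa(t)=e^{-t/2}m(t),\qquad\kappa_2(s,t)=e^{-(s+t)/2}m_2(s,t).
\]
Since the jump times are sums of independent exponential variables,
\begin{align*}
\mu&:=\int_0^\infty\kappa=\sum_{j\ge0}\prod_{l=0}^j\frac{f(l)}{f(l)+\frac12},&
\nu&:=\int_0^\infty\!\!\int_0^\infty\kappa_2=2\sum_{0\le i<j}\prod_{l=0}^i\frac{f(l)}{f(l)+1}\prod_{l=i+1}^j\frac{f(l)}{f(l)+\frac12}.
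\end{align*}

\subsection{Statement of the main results}

\begin{theorem}{\bf(Exact threshold, affine case)}\label{thm:affine}
Let $f(k)=\gamma k+\beta$ with $\gamma\in[0,1)$ and $\beta>0$, and let $\eps\in(0,1)$. Then $(\G_n^\eps(p))$ has a giant component if and only if $p>p_L$, where $p_L$ is the unique positive solution $p$ of
\begin{equation}\label{exact}
\int_0^\infty\frac{dx}{x^2+(2\gamma-1+2\beta p)\,x+\beta(\beta+\gamma)p^2}=\log(1/\eps).
\end{equation}
The integral is read as $\infty$ if the denominator has a positive zero. In particular, if $\gamma=\frac12$,
\begin{equation}\label{arctan}
p_L=\sqrt{\frac2\beta}\,\arctan\Big(\frac1{\sqrt{2\beta}}\Big)\,\frac1{\log(1/\eps)}.
\end{equation}
\end{theorem}

With $\vartheta=\arctan(1/\sqrt{2\beta})$, the value \eqref{arctan} is $\vartheta/\sin\vartheta>1$ times the value in \eqref{conj}. So the conjecture fails for every $\beta$. Taking $p=1$ in \eqref{exact} gives the proportion of old vertices whose deletion destroys the giant component without any percolation.

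For a general rule and $L<\infty$, define operators on $L^2(0,L)$ by
\[
Kg(b)=\int_0^b\kappa(b-a)g(a)\,da,\qquad Qg(a)=\int_0^L\Big(\int_{a\vee a'}^L\kappa_2(b-a,b-a')\,db\Big)g(a')\,da'.
\]

\begin{theorem}{\bf(Exact threshold, general case)}\label{thm:general}
Let $f$ be any attachment rule and $\eps\in[0,1)$. Then $(\G_n^\eps(p))$ has a giant component if and only if $p>p_L$, where
\[
p_L=\inf\big\{p>0\colon\|g-pKg\|^2<p^2\langle g,Qg\rangle\text{ for some }g\in L^2(0,L)\big\}\quad\text{for }L<\infty,
\]
and, with the convention $1/\infty=0$,
\begin{equation}\label{pinf}
p_\infty=\frac1{\mu+\sqrt\nu}.
\end{equation}
Moreover $p_L\downarrow p_\infty$ as $L\to\infty$.
\end{theorem}

Thus $\pc(\eps)=p_L\wedge1$. The undamaged network has a giant component exactly when $\mu+\sqrt\nu>1$. This closes the gap between the necessary and the sufficient condition in Section~1.4.1 of~\cite{DM13}, where $\mu$ is called $a[f]$.

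\subsection{Non-linear attachment rules under a small attack}

Suppose that $f$ has slope $\gamma>0$. We shall see that $f(Z_t)/m(t)$ converges to a positive random variable $W$ with
\begin{equation}\label{Wmom}
EW^r=\prod_{j\ge0}\frac{(1+\gamma/f(j))^r}{1+r\gamma/f(j)}\qquad\text{for }r\ge1.
\end{equation}
Put $\sigma=(EW^2)^{1/2}>1$. Let $\tilde p_L$ be the unique $p>0$ with $\|(I-pK)^{-1}-I\|=1/\sigma$.

\begin{theorem}{\bf(Sharp asymptotics)}\label{thm:asymp}
Let $f$ have slope $\gamma$, and let $\eps\downarrow0$.
\begin{itemize}
\item[(a)] If $\gamma>\frac12$, then $\displaystyle\pc(\eps)\sim\frac{2\gamma-1}{\sigma\,\kappa(L)}$.
\item[(b)] If $\gamma=\frac12$, the network is robust if and only if $\mu=\infty$, and then $\pc(\eps)\sim\tilde p_L$. If $\kappa$ is regularly varying with index $a>-1$, there is $\xi_a=\xi_a(\sigma)\in(0,\infty)$ such that
\[
\pc(\eps)\sim\frac{\xi_a}{L\,\kappa(L)},\qquad\text{and}\qquad\xi_0=\frac{\arctan\sqrt{\sigma^2-1}}{\sqrt{\sigma^2-1}}.
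\]
If $f$ is concave, then $1/\pc(\eps)\asymp\max_{0\le x\le L}x\,\kappa(L-x)$.
\item[(c)] If $\gamma<\frac12$, or merely $\limsup f(k)/k<\frac12$, then
\[
p_L=p_\infty+\frac{D}{L^2}+O\Big(\frac{\log L}{L^3}\Big),\qquad D=\pi^2p_\infty^2\Big(\frac{\mu_2}2+\frac{\nu_2+2\mu_1^2}{4\sqrt\nu}\Big),
\]
where $\mu_j=\int t^j\kappa(t)\,dt$ and $\nu_2=\iint(s-t)^2\kappa_2(s,t)\,ds\,dt$.
\end{itemize}
\end{theorem}

For affine rules, $\kappa(L)=\beta\eps^{1/2-\gamma}$, $\sigma^2=1+\gamma/\beta$ and $D=\pi^2/\big((1-2\gamma)\sqrt{\beta(\beta+\gamma)}\big)$. Two further examples are checked in Section~\ref{sec:birth}.

First, if $\gamma>0$ and $f(k)-\gamma k$ is bounded, then $\kappa(L)\sim b\,\eps^{1/2-\gamma}$ with $b=\lim_k\gamma k\prod_{j<k}(1+\gamma/f(j))^{-1}$. So all constants are explicit for the L-class of~\cite{EM}.

Second, if $f(k)=k/2+(a+o(1))k/\log k$, then $\kappa$ is regularly varying with index $2a$. For the concave rule $1+k/2+ak/\log(k+e^2)$ with $a>0$ we obtain $\pc(\eps)=L^{-1-2a+o(1)}$. Hence the one-sided bound for concave rules in \cite[Theorem~1.4]{EM} cannot be made an equality. For $a<-\frac12$ the network is not robust, although $\gamma=\frac12$.

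\subsection{Vulnerability to other attacks}

An \emph{attack of size $\eps$} is a sequence of vertex sets $\Att_n$ with $|\Att_n|\le\eps n$, where $\Att_n$ is an arbitrary function of $\G_n$. Percolation is carried out afterwards, independently. Let $\pc^*(\eps)$ be the infimum of those $p\le1$ for which there is $\theta>0$ such that, for every attack of size $\eps$, the graph $(\G_n-\Att_n)(p)$ has a component with at least $\theta n$ vertices whp. If there is no such $p$, put $\pc^*(\eps)=1$. Clearly $\pc^*\ge\pc$. Qualitative stability of giant components under adversarial deletion is known for other models, see \cite{BR} and \cite[Theorem~3.9]{BJR}. The next result is quantitative.

\begin{theorem}{\bf(The optimal attack)}\label{thm:opt}
Let $f$ have slope $\gamma\in(0,1)$, and let $\eps\downarrow0$.
\begin{itemize}
\item[(a)] If $\gamma>\frac12$, then $\displaystyle\pc^*(\eps)\sim\frac{2\gamma-1}{\varrho\,\kappa(L)}$, where $\varrho=(EW^{1/\gamma})^\gamma<\sigma$.
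\item[(b)] If $\gamma=\frac12$, then $\pc^*(\eps)\sim\pc(\eps)$.
\item[(c)] If $\gamma<\frac12$ and $p_\infty<1$, then $\pc^*(\eps)=p_\infty+DL^{-2}+O(L^{-3}\log L)$.
\end{itemize}
\end{theorem}

In case (a) the optimum is approached by deleting the vertices of largest indegree, together with a small number of very old ones. This gains only the factor $\sigma/\varrho$. The exponent $\gamma-\frac12$, by which \cite{EM} separate preferential attachment from the configuration model, is therefore a property of the network and not of the attack by age.

We do not treat arbitrary attacks for $\gamma=0$. When $\gamma=\frac12$ and $\mu<\infty$ we give no rate for the convergence $p_L\to p_\infty$.

\subsection{Main ideas of the proofs}

The local limit of the network is the branching process of~\cite{DM13}, killed at age $L$ as in~\cite{EM}. Two edges of a path are correlated only if they point to the same vertex, that is, at a local maximum of the age. Once a vertex of age $a$ is given weight $e^{a/2}$, steps to younger and to older vertices become adjoint Volterra operators $K$ and $K^*$, and a local maximum contributes the symmetric operator $Q$. Cutting paths at their local maxima leaves the self-adjoint operator
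\begin{equation}\label{Tp}
T_p=p^2R^*QR,\qquad R=(I-pK)^{-1}=\sum_{j\ge0}p^jK^j,
\end{equation}
and criticality means $\|T_p\|=1$.

For affine rules this eigenvalue problem is a Riccati equation. Differential equations were used for related kernels in \cite{BR,Rio}. For robust rules $Q$ is close to $\sigma^2K^*K$. For $\gamma<\frac12$ the operator $T_p$ is close to a truncated convolution, and the term $\pi^2/L^2$ is of the kind found by Kac, Murdock and Szeg\H{o}~\cite{KMS}; it also appears in~\cite{JMM}.

To handle arbitrary attacks we use an idea of Janson and Thomason~\cite{JT}: a subgraph with substantially more edges than vertices must have a large component. We show that such a subgraph survives every attack. For $\gamma>\frac12$ it is made of hubs joined through young vertices, like the core graph of~\cite{MS}.

\subsection{Overview}

Section~\ref{sec:BP} introduces the branching process and proves Theorems~\ref{thm:affine} and~\ref{thm:general}, given its relation to the network. Theorem~\ref{thm:asymp} is proved in Section~\ref{sec:asymp}. The relation to the network is established in Section~\ref{sec:approx}, since the couplings in \cite{DM13,EM} do not cover our rules. Section~\ref{sec:attack} proves Theorem~\ref{thm:opt}. The letters $c,C$ denote positive constants that may change from line to line. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions~\cite[Chapter~1]{BGT}.

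\section{Connectivity and branching processes}\label{sec:BP}

\subsection{The approximating branching process}

Let $\Pi^t$ be $\Pi\setminus\{t\}$ conditioned on a jump at $t$, that is, the reduced Palm version of $\Pi$. Its factorial moment densities are $m_{j+1}(t,\cdot)/m(t)$.

Fix $L\in(0,\infty]$. Each particle of the tree $\T_L$ has a finite age $a\le L$. It is either unmarked, with type $a$, or has a mark $t\in[0,a]$, with type $(a,t)$. It has two independent families of children.
\begin{itemize}
\item Its \emph{younger} children are unmarked and have ages $a-s$. Here $s$ runs through $\Pi\cap[0,a]$ if the particle is unmarked, and through $\Pi^t\cap[0,a]$ if it has mark $t$.
\item Its \emph{older} children have types $(a+s,s)$. Here $s$ runs through a Poisson process on $[0,L-a]$ with intensity $e^{-s}m(s)\,ds$, which has finite mass.
\end{itemize}
We regard $\T_{L'}$ as a subtree of $\T_L$ for $L'<L$. Give the particles independent uniform labels, and retain the root and all particles with label at most $p$. Let $\T_L(p)$ be the cluster of the root, and $\zeta_{L,p}(\phi)$ the probability that it is infinite when the root has type $\phi$.

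\begin{theorem}\label{thm:size}
For $\eps\in[0,1)$, the size of the largest component of $\G_n^\eps(p)$, divided by $n$, converges in probability to
$z(L,p):=p\int_0^Le^{-a}\zeta_{L,p}(a)\,da$.
\end{theorem}

\begin{theorem}\label{thm:surv}
If $p\le p_L$, then $\zeta_{L,p}\equiv0$. If $p>p_L$ and $L<\infty$, then $\inf_\phi\zeta_{L,p}(\phi)>0$.
\end{theorem}

Theorem~\ref{thm:size} is proved in Section~\ref{sec:approx} and Theorem~\ref{thm:surv} in Section~\ref{sec:surv}.

\subsection{Proof of Theorems~\ref{thm:affine} and~\ref{thm:general}}

Let $L<\infty$. Since $K$ is a Volterra operator with bounded kernel, the series in \eqref{Tp} converges for every $p>0$. Put $\lambda(p,L)=\|T_p\|$.

\begin{lemma}\label{lem:op}
For $L<\infty$, $p_L$ is the unique solution of $\lambda(p,L)=1$. For $p=p_L$ there are continuous functions $g>0$ and $u\ge0$ on $[0,L]$, with $u>0$ on $[0,L)$ and
\begin{equation}\label{system}
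g=u+pKg,\qquad u=pK^*u+p^2Qg.
\end{equation}
For every $L\in(0,\infty]$ we have $p_{L'}\downarrow p_L$ as $L'\uparrow L$.
\end{lemma}

\begin{proof}
The kernel of $T_p$ is symmetric, continuous on $[0,L]^2$ and positive on $[0,L)^2$. So $\lambda$ is the largest eigenvalue, and has a continuous eigenfunction $u$ that is positive on $[0,L)$. As $R$ is invertible,
\[
\lambda(p,L)=\sup_{g\ne0}\frac{p^2\langle g,Qg\rangle}{\|g-pKg\|^2}.
\]
Also $\lambda/p^2$ is positive, continuous and non-decreasing in $p$. This proves the first claim, and \eqref{system} holds with $g=Ru$.

Expanding $R$ shows that $T_pu(a)$ is an integral of $u(\text{endpoint})$ over paths that start at $a$ and stay in $[0,L]$. A path consists of some upward steps of weight $p\kappa$, an upward and a downward step of joint weight $p^2\kappa_2$, and some downward steps of weight $p\kappa$. Hence $\lambda$ is non-decreasing in $L$, and left-continuous by monotone convergence. Without the restriction to $[0,L]$ the total weight of the paths from $a$ is
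\[
\Lambda(p)=p^2\nu\Big(\sum_{j\ge0}(p\mu)^j\Big)^2\in(0,\infty].
\]
Schur's test gives $\lambda(p,L)\le\Lambda(p)$. Each fixed path shape fits into $[0,L]$ for a proportion of starting points that increases to one, so $L^{-1}\langle\one,T_p\one\rangle\to\Lambda(p)$. Thus $\lambda(p,L)\uparrow\Lambda(p)$. Finally, $\Lambda(p)>1$ if and only if $p>p_\infty$.
\end{proof}

Theorem~\ref{thm:general} follows from Theorems~\ref{thm:size} and~\ref{thm:surv} and Lemma~\ref{lem:op}. In the case $p>p_\infty$, apply Theorem~\ref{thm:surv} with a finite $L'$ such that $p>p_{L'}$.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The generator of $Z$ maps $f$ to $\gamma f$, and $f(f+\gamma)$ to $2\gamma f(f+\gamma)$. Hence $m(t)=\beta e^{\gamma t}$ and $m_2(s,t)=\beta(\beta+\gamma)e^{\gamma(s+t)}$, so that $Q=(1+\gamma/\beta)K^*K$.

Let $p=p_L$, take $g,u$ from \eqref{system}, and put $y=Kg/\beta$ and $b=\gamma-\frac12+\beta p$. Differentiating \eqref{system} gives
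\[
y'=by+u,\qquad -u'=bu+\beta(\beta+\gamma)p^2y,\qquad y(0)=u(L)=0.
\]
The ratio $x=u/y$ is positive on $(0,L)$, with $x(0+)=\infty$ and $x(L)=0$. It solves the autonomous equation
\[
-x'=x^2+2bx+\beta(\beta+\gamma)p^2.
\]
As $x$ passes through every positive value, the right-hand side has no positive zero. Separation of variables gives \eqref{exact}. The integral is strictly decreasing in $p$ where it is finite, so the solution is unique. For $\gamma=\frac12$ the denominator is $(x+\beta p)^2+\beta p^2/2$, which yields \eqref{arctan}.
\end{proof}

\subsection{A multitype branching process}\label{sec:surv}

The mean operator of $\T_L(p)$ is $pA$, where
\begin{align*}
A\psi(a)&=A^\uparrow\psi(a)+\int_0^am(s)\psi(a-s)\,ds,\\
A\psi(a,t)&=A^\uparrow\psi(a)+\int_0^a\frac{m_2(t,s)}{m(t)}\psi(a-s)\,ds,
\end{align*}
and $A^\uparrow\psi(a)=\int_0^{L-a}e^{-s}m(s)\psi(a+s,s)\,ds$.

\begin{proof}[Proof of Theorem~\ref{thm:surv}]
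Given non-negative functions $g,u$ of the age, put
\begin{equation}\label{psi}
\psi(a)=e^{a/2}g(a),\qquad\psi(a,t)=e^{a/2}u(a)+p\int_0^a\frac{m_2(t,s)}{m(t)}\psi(a-s)\,ds.
\end{equation}
Substitution gives
\[
\int_0^am(s)\psi(a-s)\,ds=e^{a/2}Kg(a),\qquad pA^\uparrow\psi(a)=e^{a/2}\big(pK^*u+p^2Qg\big)(a).
\]
Therefore \eqref{system} implies $pA\psi=\psi$, and \eqref{system} with `$\ge$' in both places implies $pA\psi\le\psi$.

For $L<\infty$, Lemma~\ref{lem:op} thus provides a continuous, strictly positive $\psi$ on the compact type space with
\begin{equation}\label{eigen}
p_LA\psi=\psi.
\end{equation}
For $L=\infty$ and $p\le p_\infty$, take $g=1$ and $u=1-p\mu>0$. The two inequalities hold because $K\one\le\mu$, $K^*\one\le\mu$, $Q\one\le\nu$ and $p^2\nu\le(1-p\mu)^2$.

So whenever $p\le p_L$, the sum of $\psi$ over a generation of $\T_L(p)$ is a non-negative supermartingale, and $\psi\ge ce^{a/2}$ at age $a$. Almost surely the generation sizes and the ages remain bounded. A particle of age at most $k$ is childless with probability at least $c(k)>0$. By L\'evy's zero-one law the process dies out.

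Now let $p>p_L$ and $L<\infty$. The number of children has bounded second moment. So for small $\delta>0$, with the product taken over the retained children,
\[
E_\phi\Big[1-\prod_x\big(1-\delta\psi(x)\big)\Big]\ge\delta\,\frac p{p_L}\,\psi(\phi)-C\delta^2\ge\delta\psi(\phi).
\]
By induction, each generation is non-empty with probability at least $\delta\psi(\phi)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let the root have age less than $L\le\infty$. Almost surely on $\{|\T_L(p)|=\infty\}$, there are $L'<L$ and $p'<p$ with $|\T_{L'}(p')|=\infty$. Consequently $\zeta_{L,p}$ is left-continuous in $L$, and continuous in $p$, at the type of the root.
\end{lemma}

\begin{proof}
We may assume $p>p_L$. Choose $L_1<L$ and $p_1<p$ with $p_1>p_{L_1}$. An unmarked particle of age below $L$ lies in a closed interval $J\subset[0,L)$ of length $L_1$. Its lines of descent that stay in $J$ form a translate of $\T_{L_1}$. So they contain an infinite line with labels at most $p_1$ with probability at least $\inf\zeta_{L_1,p_1}>0$.

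Every particle has, with probability bounded away from zero, an unmarked child or grandchild reached through labels at most $p_1$. If its age exceeds $L/2$, which forces $L<\infty$, use a younger child. Otherwise use an older child with mark in $[l/2,l]$, where $l=1\wedge L/2$, and a younger child of that particle.

By L\'evy's zero-one law, on survival some particle of $\T_L(p)$ starts an infinite line as above. Its finitely many ancestors almost surely have ages below $L$ and labels below $p$. This proves the first claim, and hence left-continuity in both parameters. Right-continuity in $p$ holds because $\T_L$ is locally finite.
\end{proof}

\section{The threshold after a small attack}\label{sec:asymp}

\subsection{The birth process}\label{sec:birth}

\begin{lemma}\label{lem:birth}
Let $f$ have slope $\gamma>0$.
\begin{itemize}
\item[(i)] $f(Z_t)/m(t)\to W$ almost surely, where $W>0$ satisfies \eqref{Wmom}.
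\item[(ii)] $m(t+s)/m(t)\to e^{\gamma s}$ as $t\to\infty$, locally uniformly in $s$. For each $\delta>0$ there are $c,C$ such that $ce^{(\gamma-\delta)s}\le m(t+s)/m(t)\le Ce^{(\gamma+\delta)s}$ for all $s,t\ge0$.
\item[(iii)] For each $j$, $m_j(t_1,\dots,t_j)\asymp m(t_1)\cdots m(t_j)$ uniformly on $[0,\infty)^j$.
\item[(iv)] Suppose $\tilde Z$ agrees with $Z$ up to time $T$ and has at most two forced jumps afterwards. As $T\to\infty$ we have $f(\tilde Z_t)/m(t)\to W$ in every $L^r$, uniformly in $t\ge T$ and in the forced times. In particular $m_2(s,t)\sim\sigma^2m(s)m(t)$ as $s,t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge1$ let $h_r(k)=\prod_{j<k}(1+r\gamma/f(j))$, and put $h=h_1$. The generator maps $h_r$ to $r\gamma h_r$. As $Z_t$ has all moments, $e^{-r\gamma t}h_r(Z_t)$ is a martingale. Since $\sum f(j)^{-2}<\infty$, the ratio $h^r/h_r$ increases to the finite product in \eqref{Wmom}. Hence $W_t=e^{-\gamma t}h(Z_t)$ is bounded in every $L^r$, and so are the other martingales. It follows that $W=\lim W_t$ satisfies \eqref{Wmom}. At the $k$th jump time,
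\[
\log W_t=\sum_{j<k}\big[\log(1+\gamma/f(j))-\gamma e_j/f(j)\big]
\]
with independent standard exponential variables $e_j$. This series converges almost surely, so $W>0$.

The sequence $h$ is regularly varying with index one. So is the function $F$ defined by $F(x)=f(k)$ for $h(k)\le x<h(k+1)$. We have $f(Z_t)=F(e^{\gamma t}W_t)$, and Potter's bounds give
\begin{equation}\label{potter}
f(Z_t)/F(e^{\gamma t})\le C\big(W_t^{1/2}+W_t^{3/2}\big).
\end{equation}
By the uniform convergence theorem the left-hand side tends to $W$ almost surely, and by \eqref{potter} also in mean. Thus
\begin{equation}\label{mF}
m(t)\sim F(e^{\gamma t}),
\end{equation}
which proves (i) and (ii).

A forced jump multiplies $h_r$ by a bounded factor. So $\tilde W_t=e^{-\gamma t}h(\tilde Z_t)$ is bounded in every $L^r$, and by \eqref{potter} so is $f(\tilde Z_t)/m(t)$. H\"older's inequality gives the upper bound in (iii). For the lower bound, couple so that $\tilde Z\ge Z$. Then $f(\tilde Z_t)\ge cf(Z_t)$, because $f(k)\asymp k+1$, and $\inf_tf(Z_t)/m(t)>0$ almost surely.

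In (iv), $(\tilde W_t)_{t\ge T}$ is a non-negative submartingale started at $W_T$, and $h^2\le\sigma^2h_2$. With $f_*(k)=\inf_{j\ge k}f(j)$ we get
\[
E(\tilde W_t-W_T)^2\le E\tilde W_t^2-EW_T^2\le\sigma^2E\Big[e^{-2\gamma T}h_2(Z_T)\Big(1+\frac{2\gamma}{f_*(Z_T)}\Big)^2\Big]-EW_T^2\longrightarrow0.
\]
So $f(\tilde Z_t)/m(t)\to W$ in probability, uniformly. The moment bounds give convergence in $L^r$.
\end{proof}

The examples after Theorem~\ref{thm:asymp} follow from \eqref{mF} and
\[
\log\frac{k+1}{h(k+1)}-\log\frac k{h(k)}=\frac{f(k)-\gamma k}{kf(k)}+O(k^{-2}).
\]
In the first example the right-hand side is summable, so $F(x)\sim bx$. In the second it equals $(2a+o(1))/(k\log k)$. Then $f(k)/h(k)$ is regularly varying in $\log k$ with index $2a$, and $h(k)\asymp e^{t/2}$ corresponds to $\log k\sim t/2$.

\subsection{Proof of Theorem~\ref{thm:asymp}\,(a) and (b)}

Let $\gamma\ge\frac12$. By Lemma~\ref{lem:birth}\,(iii), $\nu$ is finite exactly when $\mu$ is. So robustness is equivalent to $\mu=\infty$, which is automatic for $\gamma>\frac12$.

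\begin{proposition}\label{pro:reduce}
If $\mu=\infty$, then $p_L\sim\tilde p_L$ and $p_L\asymp1/\|K\|$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Given $\delta>0$, Lemma~\ref{lem:birth} provides $T$ such that
\[
|\kappa_2(s,t)-\sigma^2\kappa(s)\kappa(t)|\le\big(\delta+C\one_{\{s\le T\}}+C\one_{\{t\le T\}}\big)\kappa(s)\kappa(t).
\]
For $g\ge0$ it follows that
\[
\big|\langle g,Qg\rangle-\sigma^2\|Kg\|^2\big|\le\delta\|Kg\|^2+C_\delta\|g\|\,\|Kg\|,
\]
with $C_\delta$ independent of $L$. Put $M(p)=\|pKR\|=\|R-I\|$. Take $g=Ru$ and maximise over non-negative unit vectors $u$, which suffices for both norms. This gives
\[
|\lambda(p,L)-\sigma^2M^2|\le\delta M^2+C_\delta\,p\,(1+M)M.
\]
Since $p_L\to0$ and $\lambda(p_L,L)=1$, we conclude that $M(p_L)\to1/\sigma$. As $M(p)/p$ is non-decreasing, $p_L\sim\tilde p_L$.

Finally $p\|K\|\le M(p)$, and $M(p)\le p\|K\|/(1-p\|K\|)$ when $p\|K\|<1$. So $1/(1+\sigma)\le\tilde p_L\|K\|\le1/\sigma$.
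\end{proof}

\begin{proof}[Proof of (a)]
Put $\alpha=\gamma-\frac12>0$. By Lemma~\ref{lem:birth}\,(ii) and dominated convergence, the kernel $\one_{\{x+a\le L\}}\kappa(L-x-a)/\kappa(L)$ converges to $e^{-\alpha(x+a)}$ in $L^2((0,\infty)^2)$. Moreover $\|K^2\|\le\int_0^L\kappa*\kappa\le CL^2e^{(\alpha+\delta)L}$ and $\kappa(L)\ge ce^{(\alpha-\delta)L}$. Hence
\begin{equation}\label{Knorm}
\|K\|\sim\frac{\kappa(L)}{2\alpha},\qquad\|K^2\|=o\big(\kappa(L)^2\big).
\end{equation}
For $p=\xi/\kappa(L)$ with fixed $\xi$, the operator $R=(I+pK)(I-p^2K^2)^{-1}$ therefore stays bounded, and $R-I-pK=p^2K^2R\to0$. So $M(p)\to\xi/(2\alpha)$, which shows that $\tilde p_L\kappa(L)\to2\alpha/\sigma$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\kappa$ is regularly varying with index $a>-1$. After rescaling $[0,L]$ to $[0,1]$, the operator $K/(L\kappa(L))$ is convolution with $\kappa(Lt)/\kappa(L)$. This function converges to $t^a$ in $L^1(0,1)$, by Karamata's theorem and Scheff\'e's lemma. So the operators converge in norm to the Volterra operator $V_a$ with kernel $t^a$. Thus $\tilde p_LL\kappa(L)\to\xi_a$, where $\xi_a$ is the unique solution of $\|(I-\xi V_a)^{-1}-I\|=1/\sigma$.

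To find $\xi_0$, consider the affine rule with slope $\frac12$ and $1+1/(2\beta)=\sigma^2$. It has $\kappa\equiv\beta$ and $Q=\sigma^2K^*K$, so $\xi_0=\beta Lp_L$. Now use \eqref{arctan}.

If $f$ is concave, its increments are at least $\frac12$. Then $m'(t)=E[f(Z_t)(f(Z_t+1)-f(Z_t))]\ge m(t)/2$, so $\kappa$ is non-decreasing and $\mu=\infty$. Put $Y=\max_xx\,\kappa(L-x)$. Testing $K$ against the indicators of $[0,x/2]$ and $[L-x/2,L]$ gives $\|K\|\ge Y/2$. Since $\kappa(L-x-a)\le Y/(x+a)$, Hilbert's inequality gives $\|K\|\le\pi Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}\,(c)}

Take $\bar\gamma<\frac12$ in \eqref{standing}, so that $\kappa$ and $\kappa_2$ decay exponentially. Let $p$ range over a compact neighbourhood of $p_\infty$ on which $p\mu<1$. Let $\bar T_p$ be the operator on functions on $\R$ obtained by allowing all the paths in the proof of Lemma~\ref{lem:op}. It multiplies any sine wave of frequency $\theta$ by
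\[
\Lambda(p,\theta)=\frac{p^2\iint\kappa_2(s,t)\cos(\theta(s-t))\,ds\,dt}{\big|1-p\int\kappa(t)e^{i\theta t}\,dt\big|^2}.
\]
The sum of the step lengths of a path has an exponential moment. So we can choose $B=C\log L$ such that the paths for which this sum is at least $B$ have total weight at most $L^{-5}$. Put $\theta_\pm=\pi/(L\pm2B)$.

The function $\chi_+(a)=\sin(\theta_+(a+B))$ is non-negative on $[-B,L+B]$ and at least $c/L$ on $[0,L]$. On $[0,L]$ we therefore have
\[
T_p\chi_+\le\bar T_p\chi_++L^{-5}\le\big(\Lambda(p,\theta_+)+CL^{-4}\big)\chi_+.
\]
Pairing with the positive eigenfunction gives $\lambda(p,L)\le\Lambda(p,\theta_+)+CL^{-4}$.

The function $\chi_-(a)=\sin(\theta_-(a-B))$ is non-positive on $[0,B]\cup[L-B,L]$. Let $u=\chi_-\one_{[B,L-B]}$. Paths of length below $B$ that start in $[B,L-B]$ stay in $[0,L]$, where $u\ge\chi_-$. So $T_pu\ge\Lambda(p,\theta_-)u-L^{-5}$ on $[B,L-B]$. The Rayleigh quotient of $u$ gives $\lambda(p,L)\ge\Lambda(p,\theta_-)-CL^{-5}$.

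As $\Lambda$ is smooth and even in $\theta$, we have shown that $\lambda(p,L)=\Lambda(p,\pi/L)+O(L^{-3}\log L)$. Using $1-p_\infty\mu=p_\infty\sqrt\nu$, Taylor expansion gives
\[
\log\Lambda(p,\theta)=\frac{2(p-p_\infty)}{p_\infty^2\sqrt\nu}-\theta^2\Big(\frac{\nu_2}{2\nu}+\frac{\mu_2}{\sqrt\nu}+\frac{\mu_1^2}\nu\Big)+O\big((p-p_\infty)^2+\theta^4\big).
\]
Now insert $p=p_L\to p_\infty$ and $\lambda(p_L,L)=1$.\qed

\section{Approximation by a branching process}\label{sec:approx}

We follow the scheme of \cite{BJR,DM13,EM}: a local approximation and then sprinkling. We sprinkle old vertices instead of perturbing $f$, which is why $f$ need not be monotone.

\subsection{Local convergence}

The \emph{star} $\Star(v)$ is the set of vertices that send an edge to $v$ in $\G_n$. Different stars are independent.

\begin{lemma}\label{lem:star}
For all $v<w$,
\begin{equation}\label{star1}
\P(w\in\Star(v))\le Cv^{-\bar\gamma}w^{\bar\gamma-1}.
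\end{equation}
For fixed $\eps>0$ and $j\ge0$, uniformly in $\eps n<v<w_1<\dots<w_j\le n$,
\begin{gather}
\P\big(w_1,\dots,w_j\in\Star(v)\big)\le Cn^{-j},\label{star2}\\
\P\big(\Star(v)=\{w_1,\dots,w_j\}\big)\sim\prod_{i=1}^j\frac{f(i-1)}{w_i}\prod_{i=0}^je^{-f(i)(t_{i+1}-t_i)},\label{star3}
\end{gather}
where $t_0=0$, $t_i=\log(w_i/v)$ and $t_{j+1}=\log(n/v)$.
\end{lemma}

\begin{proof}
In the step $i\to i+1$, the mean of $\bar\gamma\Z[v,i]+\bar\beta$ grows by a factor of at most $1+\bar\gamma/i$. This gives \eqref{star1}. Likewise the mean of $(\Z[v,i]+1)^j$ grows by a factor of at most $1+C/i$, and by a bounded factor at a forced edge. The probability in \eqref{star2} is at most $\E\prod_if(\tilde\Z[v,w_i-1])/(w_i-1)$, where $\tilde\Z$ has the edges from $w_1,\dots,w_j$ forced. So H\"older's inequality gives \eqref{star2}. For \eqref{star3}, multiply the transition probabilities.
\end{proof}

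Apart from the factors $1/w_i$, the right-hand side of \eqref{star3} is the density of the event $\Pi\cap[0,t_{j+1}]=\{t_1,\dots,t_j\}$. By \eqref{star2} and the independence of stars, the degrees in $\G_n^\eps$ have bounded second moments.

\begin{proposition}\label{pro:local}
Let $\eps>0$ and $r\in\N$, and label the vertices by their ages. The empirical distribution of the $r$-neighbourhoods in $\G_n^\eps$ converges weakly, in probability, to the law of the first $r$ generations of $\T_L$. Here the root is unmarked and its age has density $e^{-a}/(1-\eps)$ on $[0,L]$. The same holds jointly with the percolation.
\end{proposition}

\begin{proof}
Explore to depth $r$ from two independent uniform vertices. To \emph{process} a vertex $w$, reveal $\Star(w)$ if it is still hidden, and reveal all hidden stars that contain $w$. Given the history, the hidden stars are independent, and each is conditioned only to avoid the processed vertices. As the limit tree is locally finite, it suffices to consider histories involving a bounded number of vertices. By \eqref{star2}, the conditioning then has probability $1-O(1/n)$, and it changes the probability of containing $w$ by $O(n^{-2})$. It can therefore be ignored.

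Let the age of $w$ converge to $a$. If $\Star(w)$ is hidden, Riemann sums in \eqref{star3} show that its ages converge in law to $a-(\Pi\cap[0,a])$. No mass escapes, because the limit is a probability distribution.

The events $\{w\in\Star(v)\}$ for $v<w$ are independent and have probability $O(1/n)$. For each one that occurs, record $t=\log(w/v)$ and the points $\log(w'/v)$ for $w'\in\Star(v)\setminus\{w\}$. Sum \eqref{star3} over $v$ and over the other elements of the star, noting that $|dv|/w=e^{-t}dt$. Stars with more than $j$ elements contribute at most $C/j$, by \eqref{star2}. So the intensity of the records converges to
\[
e^{-t}m(t)\,dt\;P\big(\Pi^t\cap[0,a+t]\in\cdot\,\big),\qquad t\in[0,L-a],
\]
and the records converge to a Poisson process with this intensity.

These are the offspring laws of $\T_L$. The ages in the limit are almost surely distinct, so whp no vertex is met twice. Hence the two neighbourhoods converge to independent copies of the tree, and Chebyshev's inequality completes the proof. The percolation is independent of everything else.
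\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

\emph{Lower bound.} Let $\eps<\eps'<1$, $L'=\log(1/\eps')$ and $\delta>0$. Let $U$ be the union of the components of $\G_n^{\eps'}(p)$ with at least $k$ vertices. For each fixed $k$, Proposition~\ref{pro:local} gives $|U|\ge(z(L',p)-\delta)n$ whp.

There are at most $2^{n/k}$ ways to distribute these components into two sets $U_1,U_2$ of size at least $\delta n$. The stars of the vertices $v\in(\frac12(\eps+\eps')n,\eps'n]$ are independent of each other and of $\G_n^{\eps'}(p)$. By \eqref{star3} with $j=2$, each such $v$ is retained and adjacent to both $U_1$ and $U_2$ with probability at least $c\delta^2$. So some pair $U_1,U_2$ remains unconnected with probability at most $2^{n/k}e^{-c\delta^2n}$, which tends to zero for large $k$.

Thus whp one component of $\G_n^\eps(p)$ contains all but $3\delta n$ vertices of $U$. Let $\delta\downarrow0$ and $L'\uparrow L$, and apply Lemma~\ref{lem:cont}.

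\smallskip
\emph{Upper bound.} For $\eps>0$, count the vertices in components of size at least $k$ using Proposition~\ref{pro:local}, and let $k\to\infty$.

For $\eps=0$, fix $k$ and $B<L'<\infty$, and put $\eps'=e^{-L'}$. Consider the event that a uniform vertex lies in a component of $\G_n^{\eps'}(p)$ with fewer than $k$ vertices, all of age below $B$. Its probability is asymptotically at least
\[
p\int_0^Be^{-a}P_a\big(|\T_\infty(p)|<k\text{ and all its ages are below }B\big)\,da.
\]
The stars of the vertices $v\le\eps'n$ are independent of this component. By \eqref{star1} they meet it with probability at most $Ck(\eps'e^B)^{1-\bar\gamma}$. Let $L'\to\infty$, and then $k,B\to\infty$. It follows that the expected size of the largest component is at most $(z(\infty,p)+o(1))n$. Together with the lower bound, this gives convergence in probability.\qed

\section{Arbitrary attacks}\label{sec:attack}

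Throughout this section $f$ has slope $\gamma\in(0,1)$. The \emph{excess} of a graph is its number of edges minus its number of vertices.

\begin{lemma}\label{lem:sparse}
For $\eps,\delta>0$ and $\Delta\in\N$ there is $\theta>0$ such that, whp, every subgraph of $\G_n^\eps$ with maximal degree at most $\Delta$ and excess at least $\delta n$ has a component with at least $\theta n$ vertices.
\end{lemma}

\begin{proof}
Such a subgraph has a component with, say, $k$ vertices and at least $l=\lceil(1+\delta)k\rceil$ edges. By \eqref{star2} and the independence of stars, a given graph with $l$ edges and maximal degree at most $\Delta$ is present with probability at most $(C/n)^l$. For small $\theta$,
\[
\sum_{k\le\theta n}\binom nk\binom{k^2}l\Big(\frac Cn\Big)^l\le\sum_{k\le\theta n}\big(C'(k/n)^\delta\big)^k\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Comparison with the attack by age}

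\begin{proposition}\label{pro:compare}
There is $C$, depending only on $f$, such that $\pc^*(\eps)\le(1+\delta)p_{L'}$ whenever $\delta\in(0,1]$, $L'\ge1$ and $\eps\le\delta^3e^{-L'}/C$.
\end{proposition}

\begin{proof}
We may assume $(1+\delta)p_{L'}\le1$. All constants in this proof depend only on $f$. In $\T_{L'}(p)$, let $N$ be the number of children of the root that have infinitely many descendants. Write $\zeta=\zeta_{L',p}$ and $x(a)=E_aN$, so that $\zeta(\phi)=P_\phi(N\ge1)$ and $E_\phi N=pA\zeta(\phi)$.

\emph{Step 1: moments of $N$.} The variable $N$ is the sum of a Poisson variable and the size of an independent thinning of $\Pi$ or $\Pi^t$. By Lemma~\ref{lem:birth}\,(iii), its factorial moments satisfy
\begin{equation}\label{fact}
E_\phi(N)_j\asymp x(a)^j\qquad\text{for }j\le4\text{ and all types $\phi$ of age }a.
\end{equation}
The first and second moment bounds give $\zeta(\phi)\asymp x(a)\wedge1$, so $\zeta(a,t)\asymp\zeta(a)$. Hence
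\[
x(a)\asymp p\int_0^{L'}J(a-b)\zeta(b)\,db,
\]
where $J(t)=m(t)$ for $t\ge0$ and $J(t)=e^tm(-t)$ for $t<0$. By Lemma~\ref{lem:birth}\,(ii), $J(t)\asymp J(t')$ for $|t-t'|\le1$. Therefore
\begin{equation}\label{harnack}
x(a)\asymp x(a')\qquad\text{for }|a-a'|\le1.
\end{equation}

\emph{Step 2: choice of $p$.} Let $\eta(p)$ be the maximum of $x(a)$ over the integers $a\in[0,L']$. It is continuous by Lemma~\ref{lem:cont}, and it vanishes at $p_{L'}$. By \eqref{fact} and \eqref{harnack},
\[
\zeta(\phi)\ge E_\phi N-\tfrac12E_\phi(N)_2\ge(1-C\eta)\,pA\zeta(\phi).
\]
For $p>p_{L'}$ we have $\zeta\ge c'\psi$ for some $c'>0$, with $\psi$ as in \eqref{eigen}. Iterating the last inequality shows that $(1-C\eta)p\le p_{L'}$, since $\zeta$ is bounded. Consequently $\eta((1+\delta)p_{L'})\ge c\delta$.

For a sufficiently small constant $c_0$ we can thus choose $p\le(1+\delta)p_{L'}$ with $\eta(p)=c_0\delta$. We have $6P_a(N=3)\ge E_a(N)_3-E_a(N)_4$ and $E_a[N;N\ge4]\le E_a(N)_4$. So \eqref{fact} and \eqref{harnack} give
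\[
I:=\int_0^{L'}e^{-a}\big(P_a(N=3)-2E_a[N;N\ge4]\big)\,da\ge c\int_0^{L'}e^{-a}x(a)^3\,da\ge c\,\delta^3e^{-L'}.
\]

\emph{Step 3: a subgraph of large excess.} Put $\eps'=e^{-L'}$. Let $\sf H$ be formed by the edges $\{v,w\}$ of $\G_n^{\eps'}(p)$ for which both $(v,w)$ and $(w,v)$ begin a path of length $r$ in that graph. Let $d(v)$ be the degree in $\sf H$, and $n_j$ the number of vertices with $d(v)=j$. In the tree, the corresponding degree of the root tends to $N\one_{\{N\ge2\}}$ as $r\to\infty$. By Proposition~\ref{pro:local} and uniform integrability of the degrees, for large $r$,
\[
n_3-n_1-2\sum_{v\colon d(v)\ge4}d(v)\ge\tfrac12\,pIn\qquad\text{whp.}
\]
The excess of $\sf H$ is at least $(n_3-n_1)/2$. The attack does not depend on the percolation, so whp $\Att_n$ contains at most $2p\eps n$ retained vertices. Delete these from $\sf H$, along with all vertices with $d(v)\ge4$. What remains has maximal degree at most three and excess at least $p(I/4-6\eps)n$. If $\eps\le I/48$, Lemma~\ref{lem:sparse} gives a component of linear size in $(\G_n-\Att_n)(p)$.
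\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}\,(b) and (c)]
For (c), take $\delta=L^{-3}$ and $L'=L-9\log L-\log C$, and apply Theorem~\ref{thm:asymp}\,(c).

For (b) it suffices to show that $p_{L-B}\sim p_L$ for each fixed $B$. If $\mu<\infty$, both tend to $p_\infty>0$. Otherwise put $\theta=L/(L-B)$. The operator $K$ on $[0,L]$ is unitarily equivalent to convolution with $\theta\kappa(\theta t)$ on $[0,L-B]$. By Lemma~\ref{lem:birth}\,(ii) and continuity, $\theta\kappa(\theta t)/\kappa(t)\to1$ uniformly in $t\le L-B$. Hence $\tilde p_{L-B}\sim\tilde p_L$, and Proposition~\ref{pro:reduce} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}\,(a)}

Let $\alpha=\gamma-\frac12>0$ and $p=\xi/\kappa(L)$. We show that the transition occurs at $\xi_*=2\alpha/\varrho$.

Vertices of age $L+y$ have density $\eps e^{-y}dy$. By Lemma~\ref{lem:birth}, almost surely and locally uniformly in $y$,
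\begin{equation}\label{scaling}
f(Z_{L+y})/m(L)\to We^{\gamma y}\qquad\text{as }L\to\infty.
\end{equation}
The image $\mathfrak m$ of the measure $e^{-y}dy\otimes P$ under $We^{\gamma y}$, with $y\in\R$, satisfies
\begin{equation}\label{mfrak}
\mathfrak m(s,\infty)=(\varrho/s)^{1/\gamma},\qquad\int_0^sx^2\,\mathfrak m(dx)=\frac{\varrho^{1/\gamma}s^{2-1/\gamma}}{2\alpha}.
\end{equation}

\subsubsection{A successful attack for $\xi<\xi_*$}

Choose $s>\varrho$ with $\xi^2\varrho^{1/\gamma}s^{2-1/\gamma}<(2\alpha)^2$, and then a large $B$. Delete all vertices of age at least $L+B$. Delete also those of age at least $L-B$ with $f(\Z[v,n])>s\,m(L)$. By Proposition~\ref{pro:local}, \eqref{scaling} and \eqref{mfrak}, the limiting proportion of deleted vertices is at most $(e^{-B}+(\varrho/s)^{1/\gamma}+o(1))\eps$. This is below $\eps$ for large $B$ and small $\eps$. On the unlikely event that more than $\eps n$ vertices qualify, delete nothing.

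The local limit of the remaining percolated graph is contained in a pruned version of $\T_{L+B}(p)$, in which marked particles that meet the deletion rule lose their younger children. Let all operators now act on $L^2(0,L+B)$. Define $Q'$ like $Q$, but restrict the expectation in $m_2(b-a,b-a')$ to the event that age $b$ and indegree $\tilde Z_b$ do not meet the deletion rule.

Cut each line of descent at its local maxima of age. This shows that the expected size of the pruned tree, started at $a$, is at most
\[
e^{a/2}\sum_{j\ge0}R\,(p^2R^*Q'R)^jR^*\one\,(a).
\]
So it suffices to prove that $\|p^2R^*Q'R\|<1$.

As in \eqref{Knorm}, the norms $\|pK\|$ and $\|R\|$ stay bounded and $\|p^2K^2R\|\to0$. We have $R=I+pKR$, and $0\le Q'\le CK^*K$ as kernels. Hence $\|p^2R^*Q'R\|=p^2\|Q'\|+o(1)$.

Substitute $b=L+y$. By Lemma~\ref{lem:birth}\,(ii)--(iv) and dominated convergence, the kernel of $Q'/\kappa(L)^2$ converges in $L^2((0,\infty)^2)$ to
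\[
e^{-\alpha(a+a')}\int_{-\infty}^Be^{-y}E\big[(We^{\gamma y})^2;\ We^{\gamma y}\le s\text{ or }y<-B\big]\,dy.
\]
By \eqref{mfrak} we conclude that
\[
\limsup_{\eps\downarrow0}p^2\|Q'\|\le\frac{\xi^2}{(2\alpha)^2}\big(\varrho^{1/\gamma}s^{2-1/\gamma}+\sigma^2e^{-2\alpha B}\big),
\]
which is less than one for large $B$. The attacked and percolated graph then has only components of size $o(n)$ whp. Thus $\pc^*(\eps)\ge p$ for small $\eps$.

\subsubsection{Every attack fails for $\xi>\xi_*$}

Put $\Sigma_*=\varrho^2/(2\alpha)$. Choose $\delta\le\frac13$ so small that $\Sigma_\delta:=\Sigma_*-\delta-3\delta\varrho^2$ satisfies
\begin{equation}\label{deltachoice}
(1-\delta)^5\,\xi^2\,\Sigma_\delta/(2\alpha)\ge1+3\delta.
\end{equation}
Then take $B$ large, then $\eps$ small, and finally let $n\to\infty$. Write $\eps'=\eps e^{-B}$.

\smallskip
\emph{Step 1: hubs.} A \emph{hub} is a vertex with age in $[L-B,L+B)$, so there are at most $e^B\eps n$ hubs. A vertex $w$ is \emph{young} if $w>w_0:=\lceil e^{-B}n\rceil$. For hubs $v$ and young $w$ put
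\[
x_v=\varrho\wedge\frac{e^{\gamma B}f(\Z[v,w_0])}{m(L)},\qquad b_w=(1-\delta)\,m(L)\,w^{\gamma-1}n^{-\gamma}.
\]
Call a hub $v$ \emph{good} if $f(\Z[v,w-1])/(w-1)\ge x_vb_w$ for all young $w$. For a set $H$ of hubs let $\Sigma(H)=\sum_{v\in H}x_v^2$.

By \eqref{mfrak}, $\int(x\wedge\varrho)^2\,\mathfrak m(dx)=\Sigma_*+\varrho^2$. So Proposition~\ref{pro:local}, \eqref{scaling} and $W>0$ show that, whp, at most $\delta\eps n$ hubs fail to be good, and
\begin{equation}\label{allhubs}
\Sigma(\text{all hubs})\ge(\Sigma_*+\varrho^2-\delta)\,\eps n.
\end{equation}

\emph{Step 2: links.} Generate the edges from young vertices to hubs with independent uniform variables $\omega_{vw}$, the edge being present if $\omega_{vw}\le f(\Z[v,w-1])/(w-1)$. Call $w$ a \emph{link} between two hubs if these are the only hubs $v$ with $\omega_{vw}\le x_vb_w$. A link between good hubs is adjacent to both.

Given the weights $x_v$, different young vertices behave independently. Moreover $\sum_vx_vb_w\le C\eps m(L)$, which tends to zero with $\eps$. So $w$ links $v$ and $v'$ with probability at least $(1-\delta)x_vx_{v'}b_w^2$. Put
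\[
Y(H)=\sum_{v,v'\in H}x_vx_{v'}\,\#\{\text{links between }v\text{ and }v'\}.
\]
This is a sum of independent variables in $[0,2\varrho^2]$. If $\Sigma(H)\ge\Sigma_\delta\eps n$ and $e^{-2\alpha B}<\delta$, its conditional mean is at least
\[
(1-\delta)^4\,\frac{m(L)^2\,\Sigma(H)^2}{2\alpha n}\ge c\,\kappa(L)^2\eps n.
\]
There are at most $2^{e^B\eps n}$ sets $H$, and $\kappa(L)\to\infty$ as $\eps\downarrow0$. Also $p^2m(L)^2=\xi^2/\eps$. Chernoff's bound and \eqref{deltachoice} therefore show that, whp,
\begin{equation}\label{quasi}
p^2Y(H)\ge(1+3\delta)\Sigma(H)\qquad\text{for all $H$ with }\Sigma(H)\ge\Sigma_\delta\eps n.
\end{equation}

\emph{Step 3: what the attack leaves.} Choose $\Delta\ge2$ such that whp at most $\delta\eps n$ hubs have degree above $\Delta$ in $\G_n^{\eps'}$. Let $\ell$ be a constant to be fixed in Step~5. By Proposition~\ref{pro:local}, only $o(n)$ vertices of $\G_n^{\eps'}$ lie on cycles of length at most $2\ell$.

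Let $H$ be the set of good hubs outside $\Att_n$ that have degree at most $\Delta$ and lie on no such cycle. Whp this omits at most $(1+3\delta)\eps n$ hubs, so \eqref{allhubs} gives $\Sigma(H)\ge\Sigma_\delta\eps n$. Let $\Gamma$ be the graph on $H$ whose edges are the links outside $\Att_n$, and let ${\sf A}$ be its adjacency matrix. It has girth above $\ell$, and its subdivision is a subgraph of $\G_n^{\eps'}-\Att_n$.

The links in $\Att_n$ contribute at most $2\varrho^2p^2\eps n\le\delta\Sigma(H)$ to $p^2Y(H)$. By \eqref{quasi}, the vector $y=x/\varrho\in[0,1]^H$ satisfies
\[
p^2\langle y,{\sf A}y\rangle-(1+\delta)\|y\|^2\ge\delta\,\Sigma(H)/\varrho^2\ge c_1e^B\eps n,
\]
with $c_1>0$ independent of $\eps$. We may therefore assume $p^2\le c_1/40$.

Now let $y$ instead be a maximiser over $[0,1]^H$ of
\[
p^2\langle y,{\sf A}y\rangle-(1+\delta)\|y\|^2-\frac{c_1}2\sum_vy_v.
\]
The maximum is at least $c_1e^B\eps n/2$, so the support of $y$ has at least $c_1e^B\eps n/(2\Delta)$ elements. The partial derivatives are non-negative on the support, that is,
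\begin{equation}\label{KKT}
p^2({\sf A}y)_v\ge(1+\delta)y_v+c_1/4\qquad\text{whenever }y_v>0.
\end{equation}

\emph{Step 4: percolation.} In $\Gamma$, percolation retains each vertex and each edge independently with probability $p$. Let $r<\ell/2-1$. We claim that for $j\le r$, a retained vertex $v$ starts a retained path of $j$ edges, avoiding a given neighbour of $v$, with probability at least $\delta y_v$.

This is clear for $j=0$ and for $y_v=0$. Otherwise, omitting one neighbour lowers the left-hand side of \eqref{KKT} by at most $p^2$. By induction and the girth condition, the probability is at least $1-\exp(-\delta(1+\delta)y_v)$. This is at least $\delta y_v$ because $(1+\delta)^2\le2$.

If $y_v>0$, the terms $p^2y_w$ over the neighbours $w$ of $v$ are each at most $c_1/40$ and sum to at least $c_1/4$. So the neighbours can be split into three groups, each with sum at least $c_1/20$. Call $v$ a \emph{fork} if it starts three retained paths of $r$ edges that meet only in $v$. By the claim, $v$ is a fork with probability at least $p(1-e^{-\delta c_1/20})^3$. Being a fork depends on a bounded neighbourhood. By Chebyshev's inequality there are whp at least $c_2n$ forks, where $c_2>0$ does not depend on $r$ or $\ell$.

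\smallskip
\emph{Step 5: excess.} A forest on at most $n$ vertices has at most $n/r$ forks. To see this, root each tree and call a vertex tall if it has a descendant $r-1$ generations below. The tall vertices without tall children have disjoint subtrees of size at least $r$, so there are at most $n/r$ of them. Every fork has at least two tall children, so there are no more forks than that.

Fix $r\ge2/c_2$. Deleting one edge destroys at most $2\Delta^r$ forks. So at least $c_3n$ edges must be deleted to turn the percolated graph $\Gamma$ into a forest, where $c_3=c_2/(4\Delta^r)$. Fix $\ell>\max\{2r+2,\,2/c_3\}$. At most $n/\ell$ components contain a cycle, so their union has excess at least $c_3n/2$. Subdivision preserves the excess.

Lemma~\ref{lem:sparse} now gives a component of $(\G_n-\Att_n)(p)$ with at least $\theta n$ vertices whp, and $\theta$ does not depend on the attack. Thus $\pc^*(\eps)\le p$ for small $\eps$.\qed

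\end{document}
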